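\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\He}{\mathrm{He}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\spec}{\mathrm{spec}\,}

\begin{document}
\title{Sharp limit on the amplification of gravitational motion by post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawana and Ueda showed that post-selecting cold atoms on two internal energies amplifies their gravitational motion. The anomalous displacement in their scheme is at most the width $\sigma$ of the wave packet. We determine the limit for any number $n$ of energies, with arbitrary spacing and at arbitrary coupling strength. It is $h_n\sigma$, where $h_n\sim2\sqrt n$ is the largest zero of the Hermite polynomial $\He_n$. The limit was previously available for two levels or for vanishing coupling. For the parameters of the original proposal, any choice of $n$ levels can come within $3\%$ of it. The optimal packet has exactly the unselected width. We also find the best success probability for a prescribed displacement at small coupling, including its prefactor. The bound extends to thermal and squeezed probes and to a class of non-Gaussian probes, and it limits the gravitational repulsion that a source in a spatial superposition can produce.
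\end{abstract}
\maketitle

{\it Introduction.---}
Laboratory masses produce very small motions. A source of $100$\,kg at a distance of $10$\,cm moves a free atom by less than $0.1\,\mu$m in half a second. It is therefore natural to ask how far such a motion can be magnified. Weak measurement \cite{AAV} offers one method: if only the runs ending in a chosen internal state are kept, interference can displace the probe much further than the force does.

Kawana and Ueda \cite{KU} applied this idea to $N\sim10^{15}$ cold atoms in a superposition of two total energies. They found an amplification of order $10^3$, which can have the sign of a repulsion, and observed that higher orders in $G$ keep it finite. More recently, post-selected repulsion from a source in a superposition of two positions has been proposed as a test of the quantum nature of gravity \cite{SMV,BV}. Weak-value amplification of a magnetic impulse has also been observed with a condensate \cite{McGowan}.

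The limit of amplification is only partly known. For two levels and a Gaussian probe it has been found at every coupling \cite{Koike,Zhu,Nakamura}. For $n$ levels, Lee and Tsutsui showed that the shift is bounded at each fixed coupling \cite{LT}. The closest work to ours is that of Pang, Brun, Wu and Chen \cite{Pang}. They reduced the optimization to an $n\times n$ eigenvalue problem and found its form as the coupling tends to zero, where the shift grows with $n$. For a Gaussian probe their limiting problem gives the value $h_n\sigma$. This leaves open whether a finite coupling, combined with a well-chosen spectrum, can do better. For some probes it can, as we show below.

In this letter we prove that for a Gaussian probe it cannot, and we give a lower bound at finite coupling. We then determine the fluctuation and the success probability of the optimal schemes. The main step is to add the levels one at a time and to show that the entire spectrum of stationary shifts remains majorized by the Hermite zeros. The Supplementary Material reviews the standard tools and contains all proofs.\\

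{\it Multilevel atomic cloud near a gravity source.---}
We use the model of Ref.~\cite{KU}, with $\hbar=c=1$. If $l$ of the $N$ atoms are excited, the mass operator $\hat m$ has the value $\mu_l=Nm_1+l\Delta m$. Ref.~\cite{KU} uses $l=0$ and $l=N$, while we allow all $N+1$ values. Let $R+x$ be the distance from the source and $\Phi(r)=-GM/r$ its potential. To first order in $x/R$,
\begin{equation}
\hat H=\hat m\,[1+\Phi(R)+g\hat x]+\hat m^{-1}\frac{\hat p^2}{2},\qquad g=\Phi'(R).
\end{equation}
In the sector of mass $\mu_l$, substitution into the Schr\"odinger equation verifies that
\begin{equation}
e^{-i\hat HT}=e^{-i\vartheta_l}\,e^{-i\mu_lgT\hat x}\,e^{-ix_{\rm cl}\hat p}\,e^{-i\hat p^2T/2\mu_l},
\label{eq:U}
\end{equation}
where $x_{\rm cl}=-gT^2/2$ and $\vartheta_l=\mu_lT[1+\Phi(R)+g^2T^2/6]$. We make the same two further assumptions as Ref.~\cite{KU}.
\begin{enumerate}
\item The initial packet is proportional to $e^{-x^2/2d^2}$.
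\item Its free spreading is the same in every sector. That is, $\mu_l$ is replaced by a mean value $\bar\mu$ in the last factor of Eq.~(\ref{eq:U}).\footnote{This changes each branch by at most about $TN\Delta m/\bar\mu^2d^2$ in norm. For rubidium and the parameters below, this is less than $10^{-34}$.}
\end{enumerate}
No expansion in $G$ is made. Without post-selection, the final position is Gaussian with mean $x_{\rm cl}$ and standard deviation $\sigma\simeq d/\sqrt2$. We define
\begin{equation}
y=\frac{x-x_{\rm cl}}{\sigma},\quad w(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}},\quad \kappa=N\Delta m\,gT\sigma .
\end{equation}
Apart from a common factor and a constant phase, sector $l$ multiplies the packet by $e^{iky}$ with $k=\kappa(1/2-l/N)$. Thus $\kappa$ is the dimensionless coupling, and $|k|\le\kappa/2$.

The reference values of Ref.~\cite{KU} are $N=10^{15}$, $\Delta m=10^{-5}$\,eV, $d=1$\,mm, $T=0.5$\,s, $M=100$\,kg and $R=10$\,cm. They give
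\begin{equation}
\kappa\simeq0.040,\qquad A_0\equiv\sigma/|x_{\rm cl}|\simeq8.5\times10^3 .
\label{eq:ref}
\end{equation}

{\it Optimal post-selection.---}
Suppose that the pre- and post-selected states involve $n$ sectors, with projectors $\Pi_j$ and distinct wave numbers $k_1,\dots,k_n$. The unnormalized distribution of the selected probe is $|F|^2w$, where
\begin{equation}
F(y)=\sum_{j=1}^nc_je^{ik_jy}
\end{equation}
and $c_j$ equals $\langle\psi_f|\Pi_j|\psi_i\rangle$ times a known phase. The Cauchy--Schwarz inequality gives $\sum_j|c_j|\le1$. Conversely, any coefficients with $\sum_j|c_j|=1$ are realized by giving both states amplitudes of modulus $|c_j|^{1/2}$ and suitable phases. The success probability and the amplification factor are
\begin{equation}
P=\int|F|^2w\,dy,\qquad {\rm Amp}\equiv\frac{\langle x\rangle}{x_{\rm cl}}=1-A_0\langle y\rangle ,
\end{equation}
where averages refer to the density $|F|^2w/P$.

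Let $\Lambda$ be the maximum of $\langle y\rangle$ over all selections with the given $k_j$. Conjugating the $c_j$ reverses $\langle y\rangle$, so the minimum is $-\Lambda$. Define $\He_0=1$ and $\He_{n+1}=t\He_n-\He_n'$, and let $h_n$ be the largest zero of $\He_n$. Then $h_1=0$, $h_2=1$, $h_3=\sqrt3$, $h_4=(3+\sqrt6)^{1/2}$, and $h_n\sim2\sqrt n$ for large $n$ \cite{Szego}.

\medskip\noindent
{\bf Theorem 1.} {\it For every $n\ge2$ and all distinct real $k_1,\dots,k_n$, with mean $\bar k$,}
\begin{equation}
h_n-s\le\Lambda<h_n,\qquad s^2=\sum_j(k_j-\bar k)^2 .
\label{eq:main}
\end{equation}

Hence the supremum of $|{\rm Amp}-1|/A_0$ over all spectra, couplings and selections is exactly $h_n$. A mixed initial state or a generalized final measurement gives a sum of densities of the form $|F|^2w$, so it obeys the same upper bound.

The lower bound is uniform in $n$. Since $s\le\kappa\sqrt n/2$ and $h_n\ge\sqrt{n-1}$, we have
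\begin{equation}
\Big(1-\frac{\kappa}{\sqrt2}\Big)h_nA_0\le\max|{\rm Amp}-1|<h_nA_0 .
\end{equation}
For the values (\ref{eq:ref}) this fixes the optimum within $3\%$, whichever levels are used. For comparison, the all-order formula of Ref.~\cite{KU}, maximized over its phase, gives $\Lambda=\kappa/(e^{\kappa^2}-1)^{1/2}\simeq1$. The gain over that scheme is thus a factor of about $h_n$, with the same atoms, source and observing time. The linearized potential remains appropriate while $h_n\sigma\ll R$.

As an example, take $l=0,N/2,N$ and
\begin{equation}
F(y)=\frac{\cos\theta-\cos(\beta y+\theta)}{1+\cos\theta},\qquad\beta=\frac\kappa2,
\end{equation}
with $0<\theta<\pi/2$. Gaussian integration gives
\begin{align}
\langle y\rangle&=\frac{\beta\sin2\theta\,(e^{-\beta^2/2}-e^{-2\beta^2})}{D},\quad P=\frac{D}{(1+\cos\theta)^2},\nonumber\\
D&=\frac{1-e^{-2\beta^2}}2+\cos^2\theta\,(1-2e^{-\beta^2/2}+e^{-2\beta^2}).
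\end{align}
At $\theta=\sqrt3\kappa/4$ we obtain $\langle y\rangle=\sqrt3+O(\kappa^2)$ and $P\simeq3\kappa^4/128$.

A larger mean would be of little use if the packet broadened with it. For two levels, Ref.~\cite{KU} examined this at leading order and numerically. There is an exact answer for every $n$.

\medskip\noindent
{\bf Theorem 2.} {\it For all distinct real $k_1,\dots,k_n$:

(a) A selection with $\langle y\rangle=\pm\Lambda$ has position variance exactly $\sigma^2$.

(b) Every selection satisfies $\langle y^2\rangle\le h_{n+1}^2$. No smaller constant holds for all spectra.

(c) Every selection satisfies ${\rm Prob}(\pm y\ge h_n+u)\le e^{-u^2/2}$ for $u\ge0$ and either sign.}
\medskip

By Fourier transformation, part (b) is the sharp inequality
\begin{equation}
\|f'\|_{L^2}\le h_{n+1}\|f\|_{L^2},\qquad f(p)=\sum_{j=1}^nc_je^{-(p-k_j)^2}.
\end{equation}
Erd\'elyi \cite{Erdelyi} proved this with a factor $C\sqrt n$, where $C$ is an absolute constant, as one case of a more general Bernstein inequality.

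We next ask how probable a given displacement can be. For a fixed first-order weak value this was studied in Ref.~\cite{PDB}, but displacements comparable to $\sigma$ lie outside that approximation. Let $P_{\max}(t,\kappa)$ be the supremum of $P$ subject to $\langle y\rangle\ge t$. It is taken over all pure selections and all finite sets of $k_j$ in $[-\kappa/2,\kappa/2]$, with no limit on their number. For $v\in\mathbb C^{q+1}$, define
\begin{align}
\omega_q(t)=\min\Big\{|v_q|^2:\ &\sum_{r=0}^q|v_r|^2=1,\nonumber\\
&2\,{\rm Re}\sum_{r=1}^q\sqrt r\,v_{r-1}^*v_r\ge t\Big\}.
\label{eq:omega}
\end{align}

\noindent
{\bf Theorem 3.} {\it Fix $q\ge1$ and $h_q<t<h_{q+1}$. Then $\omega_q(t)>0$ and, as $\kappa\to0$,}
\begin{equation}
P_{\max}(t,\kappa)=\frac{4+o(1)}{q!\,\omega_q(t)}\Big(\frac\kappa4\Big)^{2q}.
\label{eq:cost}
\end{equation}
{\it The $q+1$ values $k_j=(\kappa/2)\cos(j\pi/q)$, $j=0,\dots,q$, attain this asymptotically. Moreover, $\omega_q(t)\to1/(q+1)$ as $t\uparrow h_{q+1}$.}
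\medskip

Each Hermite zero is therefore a threshold: passing it costs another factor of order $\kappa^2$, however many levels are used. For $q\le3$ and $N$ divisible by four, the optimal $k_j$ belong to the atomic spectrum. Table~\ref{tab} evaluates these cases. At its peak, the scheme of Ref.~\cite{KU} has $P\simeq\kappa^2/2$, which agrees with the first row.

\begin{table}[t]
\caption{Limiting amplification for the values (\ref{eq:ref}). The last column is the leading term $4n(\kappa/4)^{2n-2}/(n-1)!$ of Eq.~(\ref{eq:cost}) as $t\uparrow h_n$. It is a probability per run of the whole cloud.}
\label{tab}
\begin{tabular}{cccc}
\hline\hline
$n$ & $l/N$ & $h_nA_0$ & $P$\\
\hline
2 & $0,\,1$ & $8.5\times10^3$ & $8\times10^{-4}$\\
3 & $0,\,1/2,\,1$ & $1.5\times10^4$ & $6\times10^{-8}$\\
4 & $\ 0,\,1/4,\,3/4,\,1\ $ & $\ 2.0\times10^4\ $ & $3\times10^{-12}$\\
\hline\hline
\end{tabular}
\end{table}

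Finally, the upper bound holds for more general probes.

\medskip\noindent
{\bf Theorem 4.} {\it (a) Let the probe be in any Gaussian state of finitely many modes, pure or mixed, and let $n$ branches apply distinct phase-space displacements to it. Let $\xi$ be a linear combination of positions and momenta, with standard deviation $\sigma$ in that state and mean $\xi_j$ in branch $j$. After any post-selection, $\langle\xi\rangle$ is at most the largest zero of}
\begin{equation}
\Big[\prod_{j=1}^n(t-\xi_j-\sigma^2\partial_t)\Big]\,1 .
\label{eq:poly}
\end{equation}
{\it In particular, $\langle\xi\rangle\le\max_j\xi_j+h_n\sigma$.

(b) Replace $w$ by an even density $e^{-U}$ on $(-L,L)$, $L\le\infty$, which vanishes at the ends and has $U\in C^2$ and $U''\ge1$. Then $|\langle y\rangle|\le h_n$ and $\langle y^2\rangle\le h_{n+1}^2$ still hold.}
\medskip

Part (a) covers the impulse model of Refs.~\cite{SMV,BV} with a Gaussian probe, and its extension to a source in $n$ positions. Take $\xi$ to be the momentum directed away from the source, so that all $\xi_j\le0$. The apparent repulsion cannot exceed $h_n$ momentum widths, whatever the mass of the source and the strengths of the individual kicks.

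Some assumption on the probe is necessary for weak coupling to be optimal. Consider a density concentrated at $y=0$, $1$ and $3/2$. The choice $F=(1-e^{2\pi iy})/2$ gives $\langle y\rangle=3/2$. In the weak limit with $n=2$, $F$ is a linear polynomial, which cannot remove two of the three points.\\

{\it Conclusion.---}
We have shown that $n$ internal energies can displace a Gaussian packet from its classical trajectory by up to $h_n\sigma$, and that no spectrum or coupling strength gives more. In the set-up of Ref.~\cite{KU}, this raises the amplification by a factor close to $h_n$ without broadening the packet.

The gain has a high price, and Theorem 3 shows that the price cannot be avoided at small coupling. Like the original proposal, the optimal schemes need highly entangled atomic states and control of the phases $\vartheta_l$. We do not claim that they improve the statistical precision of $G$. The upper bounds do not depend on such experimental capabilities, and they apply equally to non-gravitational measurements with the same probes.

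\clearpage
\begin{widetext}
\section*{Supplementary Material}

Part (I) collects the standard facts that we use. Part (II) proves Theorems 1--4.\\

(I) {\it Review of the variational problem and majorization.---}
Inner products and norms refer to $L^2(w\,dy)$. For a finite-dimensional space $V$ of functions, let $Y$ be the compression of $y$ to $V$, that is, multiplication by $y$ followed by orthogonal projection onto $V$. The stationary values of $\langle y\rangle$ on $V$ are the eigenvalues of $Y$. Thus $\Lambda$ is the largest eigenvalue for $V={\rm span}\{e^{ik_jy}\}$ \cite{Pang}.

The functions $\varphi_r=\He_r/\sqrt{r!}$ form an orthonormal basis. The operators $a=d/dy$ and $a^\dagger=y-d/dy$ are mutually adjoint, with $a\varphi_r=\sqrt r\,\varphi_{r-1}$ and $y=a+a^\dagger$. As all $k_j\to0$, the $r$-th divided difference of $e^{iky}$ in $k$ tends to $(iy)^r/r!$ and is bounded by $|y|^r/r!$. Hence $V$ tends to the space of polynomials of degree less than $n$, with convergence of all moments. This is the weak limit of Ref.~\cite{Pang}. On that space the eigenvalues of $Y$ are the zeros of $\He_n$, and the eigenvector for a zero $z$ has components $\varphi_r(z)$ \cite{Szego}. The zeros are simple and symmetric about the origin, their squares sum to $n(n-1)$, and $h_n<h_{n+1}$.

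For $x,z\in\mathbb R^m$ we write $x\prec z$ if, for every $r$, the sum of the $r$ largest entries of $x$ is at most that of $z$, with equality for $r=m$. We use two classical facts \cite{MOA}.
\begin{itemize}
\item $x\prec z$ if and only if $x$ is a convex combination of permutations of $z$.
\item The sum $S_r$ of the $r$ largest eigenvalues is a convex, unitarily invariant function of a Hermitian matrix.
\end{itemize}

(II) {\it Proofs at arbitrary coupling.---}
We begin with two lemmas.

\medskip\noindent
{\bf Lemma 1.} {\it Let $V$ be spanned by finitely many functions $e^{\alpha_jy}$, $\alpha_j\in\mathbb C$. If $Yv=tv$ and $\|v\|=1$, then $\|(y-t)v\|=1$. Consequently $|\langle e,yv\rangle|\le1$ for every unit vector $e\perp V$.}

\medskip\noindent
{\it Proof.} The eigenvalue equation says that $(y-t)v\perp V$. Both $v$ and $v'$ lie in $V$. Applying $\int yfw=\int f'w$ to $f=(y-t)|v|^2$, we find
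\begin{equation}
\|(y-t)v\|^2=\int y(y-t)|v|^2w\,dy=\|v\|^2+2\,{\rm Re}\langle v',(y-t)v\rangle=1 .
\label{eq:ibp}
\end{equation}
The last claim follows from $\langle e,yv\rangle=\langle e,(y-t)v\rangle$. \hfill$\square$

\medskip
For $x\in\mathbb R^m$, $u\in\mathbb C^m$ and $b\in\mathbb R$, put
\begin{equation}
B(x,u,b)=\begin{pmatrix}{\rm diag}(x)&u\\u^\dagger&b\end{pmatrix},\qquad\mathbf 1=(1,\dots,1)^T .
\end{equation}

\noindent
{\bf Lemma 2.} {\it Let $z$ be the vector of zeros of a monic polynomial $p$ of degree $m$ whose zeros are all real. If $x\prec z$ and all $|u_j|\le1$, then $\spec B(x,u,b)\prec\spec B(z,\mathbf 1,b)$. The characteristic polynomial of $B(z,\mathbf 1,b)$ is $(t-b)p-p'$.}

\medskip\noindent
{\it Proof.} Conjugation by a diagonal unitary makes $u$ real. It is then a convex combination of the vectors $(\pm1,\dots,\pm1)$. Each of these gives a matrix unitarily equivalent to $B(x,\mathbf 1,b)$. Similarly, $x$ is a convex combination of permutations of $z$, each of which gives a matrix equivalent to $B(z,\mathbf 1,b)$ when $u=\mathbf 1$. Using convexity twice,
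\begin{equation}
S_r\big(B(x,u,b)\big)\le S_r\big(B(x,\mathbf 1,b)\big)\le S_r\big(B(z,\mathbf 1,b)\big).
\end{equation}
The three traces are equal, which proves the majorization. The last claim follows from
\begin{equation}
\det\big(t-B(x,u,b)\big)=\prod_j(t-x_j)\,\Big[t-b-\sum_j\frac{|u_j|^2}{t-x_j}\Big].\qquad\square
\label{eq:secular}
\end{equation}
The case $u=\mathbf 1$ is an instance of the principle that linear maps preserving real-rootedness also preserve majorization of zeros \cite{BB}.

\medskip\noindent
{\it Upper bound in Theorem 1.} We treat distinct complex exponents $\alpha_j$, since Theorem 4 needs them. Let $V_m={\rm span}\{e^{\alpha_jy}:j\le m\}$, with compression $Y_m$. Let $e_m$ be a unit vector in $V_m$ orthogonal to $V_{m-1}$. Since $e_m'-\alpha_me_m\in V_{m-1}$,
\begin{equation}
b_m\equiv\langle e_m,ye_m\rangle=2\,{\rm Re}\langle e_m,e_m'\rangle=2\,{\rm Re}\,\alpha_m .
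\label{eq:diag}
\end{equation}
Define $p_0=1$ and $p_m=(t-b_m)p_{m-1}-p_{m-1}'$. We claim that $p_m$ has only real zeros and that
\begin{equation}
\spec Y_m\prec(\text{zeros of }p_m).
\label{eq:major}
\end{equation}
For $m=1$ both sides equal $b_1$. For the inductive step, take as a basis of $V_{m+1}$ the orthonormal eigenvectors of $Y_m$ together with $e_{m+1}$. In this basis $Y_{m+1}=B(\spec Y_m,u,b_{m+1})$, and Lemma 1 gives $|u_j|\le1$. Lemma 2 then proves the claim for $m+1$. For $\alpha_j=ik_j$ all $b_m$ vanish, so $p_n=\He_n$ and $\Lambda\le h_n$.

To exclude equality, suppose that $Y_m$ has the eigenvalue $h_m$ for some $m\ge3$. Let $x=\spec Y_{m-1}$ and let $z$ be the zeros of $\He_{m-1}$. All their entries are smaller than $h_m$. Equations (\ref{eq:secular}) and (\ref{eq:major}) give
\begin{equation}
h_m=\sum_j\frac{|u_j|^2}{h_m-x_j}\le\sum_j\frac1{h_m-x_j}\le\sum_j\frac1{h_m-z_j}=h_m .
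\end{equation}
The middle sum is a symmetric, strictly convex function of $x$, so $x$ must be a permutation of $z$. Hence $Y_{m-1}$ has the eigenvalue $h_{m-1}$. Descending, $Y_2$ would have the eigenvalue $1$. However, with $\delta=k_2-k_1$,
\begin{equation}
\langle e^{ik_1y},(t-y)e^{ik_2y}\rangle=(t-i\delta)e^{-\delta^2/2}.
\end{equation}
The eigenvalues of $Y_2$ therefore obey $t^2=(t^2+\delta^2)e^{-\delta^2}$, so that $t^2=\delta^2/(e^{\delta^2}-1)<1$. This is a contradiction.

\medskip\noindent
{\it Lower bound in Theorem 1.} Multiplying $F$ by $e^{-i\bar ky}$ does not change $|F|$, so we may set $\bar k=0$. Let $A$ be the restriction of $a$ to its invariant subspace $V_n$. Its eigenvalues are $ik_j$, so $\tr A^2=-s^2$, and $Y_n=A+A^\dagger$. Moreover,
\begin{equation}
\tr A^\dagger A=\sum_{m=1}^n\|ae_m\|^2=\sum_{r\ge0}r\,\pi_r,\qquad\pi_r=\sum_{m=1}^n|\langle\varphi_r,e_m\rangle|^2 .
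\end{equation}
Since $0\le\pi_r\le1$ and $\sum_r\pi_r=n$, this is at least $n(n-1)/2$. Let $x$ and $z$ be the spectrum of $Y_n$ and the zeros of $\He_n$, both in decreasing order. We have shown that
\begin{equation}
|x|^2=2\,\tr A^\dagger A+2\,{\rm Re}\,\tr A^2\ge n(n-1)-2s^2=|z|^2-2s^2 .
\end{equation}
Summation by parts and $x\prec z$ give
\begin{equation}
x\cdot(z-x)=\sum_{r=1}^{n-1}(x_r-x_{r+1})\sum_{j\le r}(z_j-x_j)\ge0 .
\end{equation}
Therefore $|z-x|^2=|z|^2-|x|^2-2x\cdot(z-x)\le2s^2$.

The antiunitary involution $({\cal C}F)(y)=F(-y)^*$ fixes each $e^{ik_jy}$ and anticommutes with $y$. Thus $x_1=-x_n=\Lambda$, while $z_1=-z_n=h_n$. Keeping these two entries gives $2(h_n-\Lambda)^2\le2s^2$. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 2.} (a) An extremal $F$ is an eigenvector of $Y_n$, so this is Lemma 1.

(b) The compression of $y^2$ to $V_n$ commutes with ${\cal C}$. We may therefore choose its top eigenvector $F$ with ${\cal C}F=F$. Let $e$ be the normalized component of $yF$ orthogonal to $V_n$. It exists because the functions $e^{ik_jy}$ and $ye^{ik_jy}$ are linearly independent. We have ${\cal C}e=-e$, so $|e|^2$ is even and $\langle e,ye\rangle=0$.

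By Lemma 1, the compression $Y'$ of $y$ to $V_n\oplus\mathbb Ce$ has the form $B(\spec Y_n,u,0)$ with $|u_j|\le1$. By Eq.~(\ref{eq:major}) and Lemma 2, its spectrum is majorized by the zeros of $\He_{n+1}$. Since $yF$ lies in the enlarged space,
\begin{equation}
\|yF\|=\|Y'F\|\le h_{n+1}\|F\| .
\end{equation}

For sharpness, take the eigenvector with eigenvalue $h=h_{n+1}$ of the compression of $y$ to polynomials of degree at most $n$. Write it as $F+\tilde F$, with parities $(-1)^{n-1}$ and $(-1)^n$ respectively. Then $\deg F\le n-1$. The eigenvalue equation gives $yF=h\tilde F$ and $h\|\tilde F\|^2=\langle\tilde F,yF\rangle=h\|F\|^2$. Hence $\|yF\|=h\|F\|$, and this value is approached as all $k_j\to0$.

(c) Put $\Gamma(\tau)=\ln\langle e^{\tau y}\rangle$. Since $e^{\tau y}w(y)=e^{\tau^2/2}w(y-\tau)$, the derivative $\Gamma'(\tau)$ equals $\tau$ plus the mean of $y$ for the function $F(y+\tau)$. That function also lies in $V_n$, so $\Gamma'(\tau)\le\tau+h_n$. Thus $\Gamma(\tau)\le\tau^2/2+h_n\tau$ for $\tau\ge0$. Markov's inequality with $\tau=u$ gives the bound for $y$, and applying it to ${\cal C}F$ gives the bound for $-y$. \hfill$\square$

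\medskip\noindent
{\it Proof of Theorem 3.} The constraints in Eq.~(\ref{eq:omega}) say that the polynomial $v=\sum_{r\le q}v_r\varphi_r$ is normalized and that $\langle v,yv\rangle\ge t$. The feasible set is compact, and it is nonempty since $t<h_{q+1}$. If $v_q=0$, then $\langle v,yv\rangle\le h_q<t$. Hence $\omega_q(t)>0$.

As $t\uparrow h=h_{q+1}$, the feasible set shrinks to the top eigenvector, up to a phase. The Christoffel--Darboux formula \cite{Szego} and $\He_{q+1}'=(q+1)\He_q$ give $\sum_{r\le q}\varphi_r(h)^2=(q+1)\varphi_q(h)^2$. This proves $\omega_q(t)\to1/(q+1)$.

The Hermite coefficients of $F$ are
\begin{equation}
F_r=\langle\varphi_r,F\rangle=\frac{i^r\nu_r}{\sqrt{r!}},\qquad\nu_r=\sum_jc_jk_j^re^{-k_j^2/2},\qquad|\nu_r|\le(\kappa/2)^r .
\label{eq:coef}
\end{equation}
Using $y=a+a^\dagger$, the remainder $\rho=\sum_{r>q}F_r\varphi_r$ therefore satisfies
\begin{equation}
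\|\rho\|+\|y\rho\|=O(\kappa^{q+1}),
\label{eq:rem}
\end{equation}
uniformly in the selection and in the number of levels. We also use the monic Chebyshev polynomial
\begin{equation}
Q(k)=2(\kappa/4)^q\cos[q\arccos(2k/\kappa)] .
\end{equation}
It is bounded by $2(\kappa/4)^q$ on $[-\kappa/2,\kappa/2]$, and its coefficient of $k^r$ is $O(\kappa^{q-r})$.

We first construct a selection. Fix a unit vector $v$ with $\langle v,yv\rangle>t$. Take $k_j=(\kappa/2)\cos(j\pi/q)$, and let $\sum_r\ell_{jr}k^r$ be the Lagrange polynomial of the node $k_j$. Then $\ell_{jr}=O(\kappa^{-r})$. The choice
\begin{equation}
c_j=\lambda\,e^{k_j^2/2}\sum_{r=0}^q\ell_{jr}(-i)^r\sqrt{r!}\;v_r
\end{equation}
gives $F_r=\lambda v_r$ for $r\le q$. Both $\ell_{jq}$ and $Q(k_j)$ have the sign $(-1)^j$, and $|Q(k_j)|=2(\kappa/4)^q$. Comparing leading coefficients in the interpolation formula for $Q$ yields $2(\kappa/4)^q\sum_j|\ell_{jq}|=1$. The normalization $\sum_j|c_j|=1$ thus fixes
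\begin{equation}
\lambda=\frac{2(\kappa/4)^q}{\sqrt{q!}\,|v_q|}\,[1+O(\kappa)] .
\end{equation}
By Eq.~(\ref{eq:rem}), $P=\lambda^2[1+o(1)]$ and $\langle y\rangle\to\langle v,yv\rangle>t$. A Rayleigh quotient has no local maximum below its largest eigenvalue, so vectors with $\langle v,yv\rangle>t$ are dense in the feasible set. We may therefore take $|v_q|^2$ arbitrarily close to $\omega_q(t)$. This proves the lower bound in Eq.~(\ref{eq:cost}).

For the converse, consider any sequence of selections with $\kappa\to0$ and $\langle y\rangle\ge t$. In view of the construction, we need only consider sequences on which $P/\kappa^{2q}$ is bounded away from zero. By Eq.~(\ref{eq:rem}), the normalized polynomial $F-\rho$ has mean at least $t-o(1)$. Compactness then gives
\begin{equation}
|F_q|^2\ge[\omega_q(t)-o(1)]\,P .
\label{eq:top}
\end{equation}
With Eq.~(\ref{eq:coef}) this implies $P=O(\kappa^{2q})$. Hence $|\nu_r|\le\sqrt{r!\,P}=O(\kappa^q)$ for $r<q$. It follows that
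\begin{equation}
\big|\nu_q+O(\kappa^{q+1})\big|=\Big|\sum_jc_jQ(k_j)e^{-k_j^2/2}\Big|\le2(\kappa/4)^q .
\end{equation}
Inserting $|F_q|^2=|\nu_q|^2/q!$ into Eq.~(\ref{eq:top}) proves the upper bound. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 4.} (a) It suffices to treat pure pre- and post-selected states, since the general case is a mixture of these. Shift and rescale $\xi$ so that it has mean zero and variance one in the undisplaced state. A Gaussian state has a pure Gaussian purification, and a Gaussian unitary maps this to the vacuum \cite{Weedbrook}. That unitary maps displacements to displacements and linear observables to linear observables. After a further rotation of the modes, $\xi=a+a^\dagger=y$ for a single mode.

Branch $j$ is now a coherent state proportional to $e^{\alpha_jy}\otimes\eta_j$. Here $2\,{\rm Re}\,\alpha_j=\xi_j$, and $\eta_j$ is a state of the other modes. Distinct coherent states are linearly independent, and each is an eigenvector of $d/dy$. Equations (\ref{eq:ibp}) and (\ref{eq:diag}) therefore hold unchanged for these vector-valued functions, and so does Eq.~(\ref{eq:major}). Restoring units turns $p_n$ into the polynomial (\ref{eq:poly}).

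The factors $t-b_j-\partial_t$ commute, so any one of them can be applied last. Its $b_j$ is then the corner entry of the matrix $B(z,\mathbf 1,b_j)$ in Lemma 2, with $z$ independent of $b_j$. Hence the largest zero of $p_n$ is nondecreasing in each $b_j$. Raising all of them to $b=\max_jb_j$ gives $\He_n(t-b)$, whose largest zero is $b+h_n$.

(b) The eigenvector $v$ is bounded, its eigenvalue $t$ lies in $(-L,L)$, and $w(y)\le w(0)e^{-y^2/2}$. Integration by parts therefore has no boundary terms. Using $(y-t)v\perp V$ as in Eq.~(\ref{eq:ibp}), we obtain
\begin{equation}
1=\int U'(y)(y-t)|v|^2w\,dy=\int[U'(y)-U'(t)](y-t)|v|^2w\,dy\ge\|(y-t)v\|^2 .
\end{equation}
Thus $|u_j|\le1$ still holds. Since $w$ is even, ${\cal C}$ is antiunitary and preserves every $V_m$. It maps $e_m$ to a multiple of itself, so $|e_m|^2$ is even and $b_m=0$. The proofs of Eq.~(\ref{eq:major}) and of the inequality in Theorem 2(b) now apply without change. \hfill$\square$
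\end{widetext}

\begin{thebibliography}{99}
\bibitem{AAV} Y.~Aharonov, D.~Z.~Albert and L.~Vaidman, Phys.\ Rev.\ Lett.\ {\bf 60}, 1351 (1988).
\bibitem{KU} K.~Kawana and D.~Ueda, ``Amplification of gravitational motion via quantum weak measurement,'' arXiv:1804.09505.
\bibitem{SMV} P.~L.~Saldanha, C.~Marletto and V.~Vedral, ``Repulsive gravitational force as a witness of the quantum nature of gravity,'' arXiv:2602.12266.
\bibitem{BV} S.~Bose and L.~Vaidman, ``Effective repulsive action of gravitational quantum superpositions under postselection,'' arXiv:2602.22715.
\bibitem{McGowan} J.~McGowan IV, N.~Mantella, N.~Baker and A.~M.~Steinberg, ``Measuring the spin of a spin-1/2 and getting a result of 7,'' arXiv:2609.37822.
\bibitem{Koike} T.~Koike and S.~Tanaka, ``Limits on amplification by Aharonov-Albert-Vaidman weak measurement,'' Phys.\ Rev.\ A {\bf 84}, 062106 (2011).
\bibitem{Zhu} X.~Zhu, Y.~Zhang, S.~Pang, C.~Qiao, Q.~Liu and S.~Wu, ``Quantum measurements with preselection and postselection,'' arXiv:1108.1608.
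\bibitem{Nakamura} K.~Nakamura, A.~Nishizawa and M.-K.~Fujimoto, ``Evaluation of weak measurements to all orders,'' Phys.\ Rev.\ A {\bf 85}, 012113 (2012).
\bibitem{LT} J.~Lee and I.~Tsutsui, ``Uncertainty of weak measurement and merit of amplification,'' arXiv:1305.2721.
\bibitem{Pang} S.~Pang, T.~A.~Brun, S.~Wu and Z.-B.~Chen, ``Amplification limit of weak measurements: a variational approach,'' arXiv:1307.2630.
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (American Mathematical Society, 1975).
\bibitem{Erdelyi} T.~Erd\'elyi, ``Bernstein-type inequalities for linear combinations of shifted Gaussians,'' Bull.\ London Math.\ Soc.\ {\bf 38}, 124 (2006).
\bibitem{PDB} S.~Pang, J.~Dressel and T.~A.~Brun, ``Entanglement-assisted weak value amplification,'' Phys.\ Rev.\ Lett.\ {\bf 113}, 030401 (2014).
\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, {\it Inequalities: Theory of Majorization and Its Applications}, 2nd ed.\ (Springer, 2011).
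\bibitem{BB} J.~Borcea and P.~Br\"and\'en, ``Hyperbolicity preservers and majorization,'' C.~R.\ Math.\ {\bf 348}, 843 (2010).
\bibitem{Weedbrook} C.~Weedbrook {\it et al.}, ``Gaussian quantum information,'' Rev.\ Mod.\ Phys.\ {\bf 84}, 621 (2012).
\end{thebibliography}
\end{document}
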